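\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*,label=\rm{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\bq}{\mathfrak q}
\newcommand{\bp}{\mathfrak p}
\newcommand{\tq}{\widetilde{\mathfrak q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\af}{\mathfrak a}
\newcommand{\tf}{\mathfrak t}
\newcommand{\uf}{\mathfrak u}
\newcommand{\hu}{\widehat{\mathfrak u}}
\newcommand{\rf}{\mathfrak r}
\newcommand{\ro}{\overline{\mathfrak r}}
\newcommand{\fD}{\mathfrak D}
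\newcommand{\fG}{\mathfrak G}
\newcommand{\fO}{\mathfrak O}
\newcommand{\wO}{\underline{\mathfrak O}}
\newcommand{\wb}{\underline{\beta}}
\newcommand{\B}{\mathcal B}
\newcommand{\wB}{\widetilde{\mathcal B}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Mb}{\mathbf M}
\newcommand{\Db}{\mathbf D}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Divided powers for all Nichols algebras of diagonal type]
{Quantum groups of divided powers for all finite-dimensional Nichols algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

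\begin{abstract}
We attach a quantum group of divided powers to every finite-dimensional Nichols algebra of diagonal type. This settles a question that Angiono and Vay answered for the braidings in one-parameter families satisfying a centrality condition. Our algebra has a triangular decomposition whose halves are Lusztig algebras, it has Lusztig isomorphisms, and it is an extension of the small quantum group by the enveloping algebra of the semisimple Lie algebra of Cartan roots. For an arbitrary braiding matrix this is an extension of braided Hopf algebras. Under the centrality condition, which we show can always be achieved by twisting, it gives an extension of ordinary Hopf algebras. No deformation parameter is used: we find the Lie algebra among the outer twisted derivations of the small quantum group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra and $\xi$ a root of unity of suitable order. Lusztig's quantum Frobenius map \cite{Lu1,Lu2} exhibits the quantum group of divided powers as an extension of Hopf algebras
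\begin{equation}\label{eq:lusztig}
\uf_\xi(\g)\hookrightarrow \Ub_\xi(\g)\twoheadrightarrow U(\g).
\end{equation}

Both ends of \eqref{eq:lusztig} make sense for any braiding matrix $\bq$ whose Nichols algebra $\B_\bq$ is finite-dimensional, that is, for any matrix in Heckenberger's list \cite{H2}. The left end comes from the Drinfeld double of $\B_\bq$. The right end is the enveloping algebra of a semisimple Lie algebra $\g_\bq$, which Andruskiewitsch, Angiono and Rossi Bertone built from the Cartan roots of $\bq$ \cite{AAR3}. The positive half of the middle term is also known. It is the Lusztig algebra $\cL_\bq$ \cite{AAR1,AAR2}, the graded dual of a distinguished pre-Nichols algebra \cite{An}. The question, recorded in the introduction of \cite{AV}, is whether the whole middle term always exists.

Angiono and Vay \cite[Theorem 4.10]{AV} constructed it under two hypotheses. First, $\bq$ must lie in a one-parameter family in the sense of \cite{AAY}, so it is of Cartan type, of super type, or of type $\mathfrak{wk}(4)$ or $\mathfrak{br}(2)$. Second, $\bq$ must satisfy the centrality condition
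\begin{equation}\label{eq:central}
\bq(\alpha,\mu)=1\qquad\text{for all }\alpha\in Q,\ \mu\in\Lambda,
\end{equation}
where $Q$ is the root lattice of $\B_\bq$ and $\Lambda\subset Q$ is that of $\g_\bq$. For the basic classical Lie superalgebras, Finkelberg, Travkin, Wan and Yang \cite[Theorem D]{FTWY} obtained Frobenius maps at roots of unity of every order, without \eqref{eq:central}. Both works specialize an integral form of a generic quantum group. There is no parameter to specialize in the rest of the list, which consists of the standard types, $\mathfrak{br}(3)$, fourteen super modular types and twelve unidentified types.

\medbreak

In this paper we remove both hypotheses. Let $\cC_\bq$ be the category of $Q$-graded vector spaces braided by $\bq$. The small quantum group is the bosonization of a Hopf algebra $\rf_\bq=\B^+\ot\rf^0\ot\B^-$ in $\cC_\bq$, where $\rf^0$ is the group algebra of $Q/\Lambda$; see Subsection \ref{subsec:small}.

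\begin{theorem}\label{thm:main}
Let $\bq$ be any braiding matrix with $\dim\B_\bq<\infty$. There is a pointed Hopf algebra $\Rb_\bq\supset\rf_\bq$ in $\cC_\bq$ with the following properties.
\begin{enumerate}
\item Multiplication gives an isomorphism $\cL^+\ot\rf^0\ot U(\h_\bq)\ot\cL^-\to\Rb_\bq$, where $\cL^\pm$ are the Lusztig algebras of $\B^\pm$ and $\h_\bq$ is the Cartan subalgebra of $\g_\bq$.
\item There is an extension $\rf_\bq\hookrightarrow\Rb_\bq\twoheadrightarrow U(\g_\bq^\sigma)$ of Hopf algebras in $\cC_\bq$, where $\g^\sigma_\bq$ is $\g_\bq$ regarded as a Lie algebra in $\cC_\bq$.
\item The Lusztig isomorphisms of the small quantum groups extend to the bosonizations $\widehat\Ub_\bq=\Rb_\bq\#\C Q$, and they respect the coproducts up to a Drinfeld twist.
\item If \eqref{eq:central} holds, then $\uf_\bq=\rf_\bq\#\C[Q/\Lambda]$ and $\Ub_\bq=\Rb_\bq\#\C[Q/\Lambda]$ form an extension of ordinary Hopf algebras
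\begin{equation}\label{eq:main}
\uf_\bq\hookrightarrow\Ub_\bq\overset{\Fr}{\twoheadrightarrow}U(\g_\bq).
\end{equation}
It is isomorphic to the extension of \cite{AV} whenever the latter is defined.
\end{enumerate}
Moreover, $\bq$ is always twist-equivalent to a matrix satisfying \eqref{eq:central}.
\end{theorem}

Thus \eqref{eq:main} exists for every Dynkin diagram in Heckenberger's list. By the tables in \cite{AAR3}, the types $\g(8,6)$, $\mathfrak{ufo}(2)$ and $\mathfrak{ufo}(12)$, for instance, have Frobenius maps onto the enveloping algebras of $E_7$, $E_6$ and $G_2$. The braided formulation cannot be avoided when \eqref{eq:central} fails, see Remark \ref{rem:necessary}. Unlike \cite{AV,FTWY}, we work over $\C$ only and produce no integral form.

\medbreak

The construction starts from the following observation. A divided power $x=E_\beta^{(N_\beta)}$ should normalize $\rf_\bq$ and be primitive modulo $\rf_\bq\ot\rf_\bq$. It therefore determines a derivation of $\rf_\bq$ and an element of $\rf_\bq\ot\rf_\bq$, which together form a \emph{twisted derivation} in the sense of Davydov \cite{Da}. Twisted derivations can be bracketed without knowing any algebra that contains them. We prove that the outer twisted derivations with degrees in $\Lambda$ form a reductive Lie algebra with derived algebra $\g_\bq$ (Theorem \ref{thm:lie}). Coalgebra cohomology and the Weyl groupoid bound this Lie algebra from above, and the Lusztig algebras bound it from below. Adjoining the twisted derivations to $\rf_\bq$ then gives $\Rb_\bq$, together with a uniqueness statement.

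Several ingredients have precedents for $\uf_\xi(\g)$. Arkhipov and Gaitsgory \cite{AG} derived from \eqref{eq:lusztig} an action of the group of $\g$ on the category of $\uf_\xi(\g)$-modules. Negron \cite{Ne} realized its simple root subgroups by twisted automorphisms, and the autoequivalences of this category are studied in \cite{DEN}. We go in the opposite direction, from the symmetries to the extension. The algebra in Subsection \ref{subsec:mixed} is an analogue of the mixed quantum group \cite{Ga}. Braided targets for Frobenius maps occur in \cite{Le,AAR2,FTWY}.

\medbreak

Section \ref{sec:background} contains the facts that we need on Cartan roots, small quantum groups and Lusztig algebras. Section \ref{sec:derivations} relates twisted derivations to extensions and computes their Lie algebra. In Section \ref{sec:divided} we prove Theorem \ref{thm:main} and give an example. Apart from the quoted results, the classification is used only for the last assertion of the theorem.

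\section{Background}\label{sec:background}

We refer to \cite{AA} for Nichols algebras and to \cite{Mo} for Hopf algebras. Let $\I=\{1,\dots,\theta\}$, let $Q=\Z^\I$ with basis $(\alpha_i)$, and let $Q_+=\sum_i\mathbb N_0\alpha_i$. We fix $\bq=(\bq_{ij})\in(\C^\times)^{\I\times\I}$ with $\dim\B_\bq<\infty$ and view it as a bicharacter of $Q$. Put
\[
\bq_\alpha=\bq(\alpha,\alpha),\qquad \tq(\alpha,\beta)=\bq(\alpha,\beta)\bq(\beta,\alpha).
\]
Two matrices are twist-equivalent if they have the same Dynkin diagram, that is, the same quadratic form $\alpha\mapsto\bq_\alpha$. We write $|a|$ for the degree of a homogeneous element and $\overline R$ for the augmentation ideal of $R$. The subscript $\bq$ is often dropped.

\subsection{Cartan roots}

Let $\varDelta=\varDelta_+\cup-\varDelta_+$ be the root system of $\B_\bq$ and $(c_{ij})$ its Cartan matrix. Set $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ and $\rho_i(\bq)(\alpha,\beta)=\bq(s_i\alpha,s_i\beta)$. These reflections generate the Weyl groupoid, whose longest elements send $Q_+$ to $-Q_+$. Every root is the image of a simple root under the groupoid, and $\varDelta$ depends only on the Dynkin diagram \cite{H1,HY}. For $\beta\in\varDelta$, the order $N_\beta$ of $\bq_\beta$ is finite and at least $2$. We write $N_i=N_{\alpha_i}$.

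A root $\beta$ is a \emph{Cartan root} if $\tq(\beta,\nu)$ is a power of $\bq_\beta$ for all $\nu\in Q$ \cite[Remark 2.3]{AAR3}. Let $\fO$ be the set of Cartan roots, and put
\[
\wb=N_\beta\beta,\qquad \wO=\{\wb:\beta\in\fO\},\qquad \Lambda=\Z\wO,\qquad A=Q/\Lambda .
\]
These data are compatible with the Weyl groupoid.

If $\alpha_i\in\fO$, then $\tq(\alpha_i,\alpha_j)=\bq_{ii}^{c_{ij}}$ for all $j$. Hence $s_i$ preserves the quadratic form, $\rho_i(\bq)$ is twist-equivalent to $\bq$, and $s_i\varDelta=\varDelta$. By conjugation, each $\beta\in\fO$ gives a reflection $s_\beta(\nu)=\nu-\beta^\vee(\nu)\beta$ of $Q$ that preserves $\varDelta$ and the quadratic form, and $\tq(\beta,\nu)=\bq_\beta^{\beta^\vee(\nu)}$.

Part (b) of the next lemma is \cite[Theorem 3.7]{AAR3}.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item $\tq(\mu,\nu)=1$ and $\bq_\mu=1$ for all $\mu\in\Lambda$, $\nu\in Q$.
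\item $\wO$ is a reduced root system, possibly empty, with coroots $\beta^\vee/N_\beta$.
\item $\Lambda$ contains no $\alpha_j$, and no $\alpha_j-\alpha_k$ with $j\ne k$.
\end{enumerate}
\end{lemma}

We let $\varPi\subset Q_+$ be the basis of $\wO$ and $\g_\bq$ the corresponding semisimple Lie algebra, graded by $\Lambda$.

\begin{proof}
It suffices to check (a) for $\mu=\wb$, where it is clear. The reflection $s_\beta$ preserves $\wO$, and $N_\beta$ divides $\beta^\vee(\mu)$ for $\mu\in\Lambda$ by (a). Since proportional roots differ by a sign, (b) follows.

As $\bq_{jj}\neq1$, we have $\alpha_j\notin\Lambda$. Suppose that $\mu=\alpha_j-\alpha_k\in\Lambda$, and let $t$ be the automorphism of $Q$ exchanging $\alpha_j$ and $\alpha_k$. Then $t$ is the identity modulo $\Lambda$, so by (a) it preserves the Dynkin diagram. Hence it permutes $\varPi$ and preserves the numbers $N_\beta$. Since $t-1$ has rank one and $t\mu=-\mu$, it moves exactly two elements $\wb,t\wb$ of $\varPi$, and $\mu\in\Z(\wb-t\wb)\subset N_\beta Q$. This is impossible because $N_\beta\geq2$.
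\end{proof}

\subsection{Graded vector spaces}\label{subsec:graded}

Let $\cC=\cC_\bq$ be the category of $Q$-graded vector spaces with braiding $a\ot b\mapsto\bq(|a|,|b|)\,b\ot a$. We denote by $\uot$ the braided tensor product of algebras or coalgebras. Brackets in an algebra are braided commutators:
\[
[a,b]=ab-\bq(|a|,|b|)\,ba .
\]
For a bialgebra $R$ in $\cC$ we write $\uD(a)=a^{(1)}\ot a^{(2)}$, and $\delta(a)=\uD(a)-a\ot1-1\ot a$ for $a\in\overline R$. The bosonization $R\#\C Q$ has group-like elements $K_\alpha$, $\alpha\in Q$. Its coproduct $\Delta$ is given on $R$ by $\uD$ followed by the algebra embedding
\begin{equation}\label{eq:embedding}
R\uot R\to(R\#\C Q)^{\ot2},\qquad a\ot b\mapsto aK_{|b|}\ot b .
\end{equation}

If $\bp$ is twist-equivalent to $\bq$, then $\bp(\alpha,\beta)/\bq(\alpha,\beta)=\sigma(\alpha,\beta)/\sigma(\beta,\alpha)$ for some bicharacter $\sigma$. The identity functor with tensor structure $\sigma$ is a braided equivalence $\cC_\bq\to\cC_\bp$, which we call \emph{twisting}. It multiplies products and brackets by $\sigma(|a|,|b|)$.

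By Lemma \ref{lem:lattice}(a), the $\Lambda$-graded spaces form a symmetric subcategory of $\cC$. Its Lie algebras are called \emph{colour Lie algebras}. Fix a bicharacter $\sigma$ of $\Lambda$ with $\bq(\mu,\nu)=\sigma(\mu,\nu)/\sigma(\nu,\mu)$, taking $\sigma=1$ if \eqref{eq:central} holds. Twisting by $\sigma$ gives an equivalence $\af\mapsto\af^\sigma$ from ordinary $\Lambda$-graded Lie algebras to colour Lie algebras, compatible with enveloping algebras \cite{Sc}. In particular, the PBW theorem holds for a colour Lie algebra $\af$, and $\af$ is the space of primitive elements of $U(\af)$.

\subsection{Small quantum groups}\label{subsec:small}

We follow the conventions of \cite{H3,An}, so our $L_i$ is the $L_i^{-1}$ of \cite{AV}. The Drinfeld double $D_\bq$ is generated by $E_i$ and $F_i$, of degrees $\pm\alpha_i$, and by a group $\{K_\alpha L_\beta\}\simeq Q\times Q$ of group-like elements of degree $0$. The $E_i$ generate $\B_\bq$, the $F_i$ generate $\B_{\bq^t}$, and
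\begin{gather*}
K_\alpha aK_\alpha^{-1}=\bq(\alpha,|a|)a,\qquad L_\alpha aL_\alpha^{-1}=\bq(|a|,\alpha)^{-1}a,\\
E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i),\\
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot L_i+1\ot F_i .
\end{gather*}
Put $Z_\alpha=K_\alpha L_\alpha^{-1}$ and $Y_i=F_iL_i^{-1}$. For $\mu\in\Lambda$ the element $Z_\mu$ is central, and we set
\[
\hu=\hu_\bq=D_\bq/(Z_\mu-1:\mu\in\Lambda).
\]

There is a Hopf algebra map $\pi:\hu\to\C Q$ that kills $E_i,F_i$ and sends $K_\alpha,L_\alpha$ to $\alpha$. It is split by $\alpha\mapsto K_\alpha$. So $\hu=\rf\#\C Q$, where the algebra of coinvariants $\rf=\rf_\bq$ is a Hopf algebra in $\cC$. It is generated by the $E_i$, $Y_i$ and $Z_\alpha$. The $E_i$ are primitive, the $Z_\alpha$ are group-like, and
\begin{equation}\label{eq:r}
[E_i,Y_j]=\delta_{ij}(Z_i-1),\qquad \uD(Y_i)=Y_i\ot1+Z_i\ot Y_i .
\end{equation}
We have $\rf=\B^+\ot\rf^0\ot\B^-$, where the three factors are generated by the $E_i$, the $Z_\alpha$ and the $Y_i$. Here $\B^+=\B_\bq$, $\rf^0\simeq\C A$, and $\B^-$ is the Nichols algebra of $\bq'(\alpha,\beta)=\bq(\beta,\alpha)^{-1}$. This description shows that twisting carries $\rf_\bq$ to $\rf_\bp$, after rescaling the $Y_i$.

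The matrix $\bq'$ has the same $\varDelta$, $\fO$ and $\Lambda$ as $\bq$. One checks on generators that there is a degree-reversing Hopf algebra isomorphism $\omega:\hu_{\bq'}\to\hu_\bq$ with
\begin{equation}\label{eq:omega}
E_i\mapsto Y_i,\qquad F_i\mapsto-K_i^{-1}E_i,\qquad K_i\mapsto L_i^{-1},\qquad L_i\mapsto K_i^{-1}.
\end{equation}

For a bialgebra $R$ in $\cC$, let $H^\bullet(R)$ be the cohomology of the cobar complex $\overline R^{\ot\bullet}$. Thus $H^1(R)$ is the space of primitive elements, and
\[
H^2(R)=\{\phi\in\overline R\ot\overline R:(\delta\ot\id)\phi=(\id\ot\delta)\phi\}/\delta(\overline R).
\]
These are the Ext groups of the trivial comodule with itself, and they are $Q$-graded. The K\"unneth formula holds for braided tensor products of coalgebras. Indeed, the tensor product of the two cobar resolutions is a cofree resolution of the trivial comodule, and its coinvariants form the tensor product of the two cobar complexes.

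\begin{lemma}\label{lem:cohomology}
\begin{enumerate}
\item The primitive elements of $\rf$ are spanned by the $E_k$. If $|y|\ne0$ and $\uD(y)=y\ot1+Z_j\ot y$, then $y$ is a multiple of some $Y_k$.
\item If $H^2(\rf)_\mu\ne0$, then $\mu\ne0$ and $\mu\in Q_+\cup-Q_+$.
\item For $n>0$, $\dim H^2(\rf)_{n\alpha_i}$ is $1$ if $n=N_i$ and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rf^{\leqslant}=\rf^0\B^-$. Multiplication $\B^+\uot\rf^{\leqslant}\to\rf$ is an isomorphism of coalgebras. Its inverse is $(p_+\ot p_-)\uD$, where $p_+=\id\ot\varepsilon$ and $p_-=\varepsilon\ot\id$. Hence any $y$ with $\uD(y)=y\ot1+Z_\alpha\ot y$ lies in $\B^++\rf^{\leqslant}$. Now (a) follows because $\B^\pm$ are Nichols algebras and no $Z_k$ equals $1$, by Lemma \ref{lem:lattice}(c).

In particular $H^1(\rf^{\leqslant})=0$, so $H^2(\rf)=H^2(\B^+)\oplus H^2(\rf^{\leqslant})$. The summands have degrees in $Q_+$ and $-Q_+$. The part of degree zero is $H^2(\rf^0)$, which vanishes because $\rf^0$ is cosemisimple. This proves (b).

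In degree $n\alpha_i$, the cobar complex of $\B^+$ is that of the subalgebra generated by $E_i$. The dual of this coalgebra is $\C[t]/(t^{N_i})$, whose $\operatorname{Ext}^2(\C,\C)$ is one-dimensional and lies in degree $N_i$. This proves (c).
\end{proof}

\subsection{Lusztig isomorphisms}\label{subsec:T}

Fix $i\in\I$ and put $q=\bq_{ii}$, $N=N_i$. In this subsection we omit the index $i$ from $E_i,F_i,K_i,L_i,Y_i$. Set $X=K^{-1}E$ and $\ad_{x,g}(a)=xa-gag^{-1}x$.

By \cite[\S6]{H3}, see also \cite[\S2.4]{An}, there is an algebra isomorphism $T=T_i:D_{\rho_i(\bq)}\to D_\bq$ with
\[
T(K_\alpha)=K_{s_i\alpha},\qquad T(L_\alpha)=L_{s_i\alpha},\qquad T(E)=Y,\qquad T(F)=X.
\]
For $j\ne i$ and $m=-c_{ij}$ it satisfies, up to non-zero scalars,
\begin{align*}
T(E_j)&=\ad_{E,K}^mE_j,& T(F_j)&=\ad^m_{F,L}F_j,\\
T^{-1}(E_j)&=\ad^m_{E,L}E_j,& T^{-1}(F_j)&=\ad^m_{F,K}F_j .
\end{align*}
Hence $T$ induces an isomorphism $\hu_{\rho_i(\bq)}\to\hu_\bq$ that maps $\rf_{\rho_i(\bq)}$ onto $\rf_\bq$. Put
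\[
\exp_q(t)=\sum_{0\leq n<N}\frac{t^n}{(n)_q^!},\qquad J=J_i=\exp_q(-X\ot Y).
\]
Under \eqref{eq:embedding}, $J$ is an invertible element of degree $0$ of $\rf\uot\rf$.

The next formula is classical for quantized enveloping algebras \cite[Chapter 37]{Lu2}; compare \cite[Theorem 4.2]{HS} and \cite[Proposition 3.12]{FTWY}. We prove the version that we need.

\begin{proposition}\label{prop:twist}
The coproduct $\Delta'=(T\ot T)\Delta T^{-1}$ equals $J\Delta(\cdot)J^{-1}$, and
\begin{equation}\label{eq:cocycle}
(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Delta^J=J\Delta(\cdot)J^{-1}$ and $t=-X\ot Y$. We have $XY-YX=L^{-1}-K^{-1}$. Let $(u,v,w)$ be either of the triples
\[
(X\ot K^{-1},\ X\ot L^{-1},\ 1\ot X),\qquad (L^{-1}\ot Y,\ K^{-1}\ot Y,\ Y\ot1).
\]
Then $tw-wt=v-u$, $ut=qtu$ and $tv=qvt$, so $t^nw-wt^n=(n)_q(vt^{n-1}-t^{n-1}u)$. Since $vt^{N-1}=t^{N-1}u=0$, we get $J(u+w)=(v+w)J$. This says that $\Delta^J=\Delta'$ on $X$ and on $Y$. So the two maps agree on the subalgebra $C$ generated by $E$, $F$ and the group-like elements.

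Put $a=-X\ot Y\ot1$, $b=-X\ot K^{-1}\ot Y$ and $c=-1\ot X\ot Y$. The left side of \eqref{eq:cocycle} is $\exp_q(a)\exp_q(b+c)$. The right side is $(\id\ot\Delta')(J)(1\ot J)=\exp_q(a+b)\exp_q(c)$. We have $ba=qab$, $cb=qbc$, and $a^kb^l=b^kc^l=0$ for $k+l\geq N$. By the $q$-binomial formula, both sides equal $\exp_q(a)\exp_q(b)\exp_q(c)$.

Now fix $j\ne i$. On $CE_jC$ and $CF_jC$, each coproduct is a sum of two components, indexed by $l$ and $r$ according to the tensor factor whose degree involves $\alpha_j$. The components of $\Delta^J-\Delta'$ are maps of $C$-bimodules. The bimodule $CE_jC$ is generated by $T(E_j)$ as well as by $E_j$, and likewise for $F_j$. So it suffices to compare each component on one of the two generators. By induction on $n$,
\begin{align*}
\Delta_l(\ad^n_{E,K}E_j)&=\ad^n_{E,K}E_j\ot1,&
\Delta_r(\ad^n_{E,L}E_j)&=K^nK_j\ot\ad^n_{E,L}E_j,\\
\Delta_r(\ad^n_{F,L}F_j)&=1\ot\ad^n_{F,L}F_j,&
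\Delta_l(\ad^n_{F,K}F_j)&=\ad^n_{F,K}F_j\ot L^nL_j .
\end{align*}
Therefore
\begin{align*}
\Delta_l(TE_j)&=\Delta'_l(TE_j)=TE_j\ot1,& \Delta_r(E_j)&=\Delta'_r(E_j)=K_j\ot E_j,\\
\Delta_r(TF_j)&=\Delta'_r(TF_j)=1\ot TF_j,& \Delta_l(F_j)&=\Delta'_l(F_j)=F_j\ot L_j .
\end{align*}
These four tensors commute with $X\ot Y=TF\ot TE$, and hence with $J$. Thus $\Delta^J=\Delta'$.
\end{proof}

\subsection{Lusztig algebras}\label{subsec:L}

Let $\wB$ be the distinguished pre-Nichols algebra of $\bq^t$, with generators $F_i$. We use the following results of Angiono, which hold without \eqref{eq:central}; see \cite[3.6, 4.1, 4.10, 4.13]{An} and the summaries in \cite[\S4.1]{AAR1}, \cite[\S3]{AAR2}.
\begin{itemize}[leftmargin=*]
\item $\wB$ has a basis of ordered monomials in root vectors $F_\beta$, $\beta\in\varDelta_+$. The exponent of $F_\beta$ is arbitrary if $\beta\in\fO$, and less than $N_\beta$ otherwise.
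\item The elements $z_\beta=F_\beta^{N_\beta}$, $\beta\in\fO_+$, generate a braided Hopf subalgebra $\cZ$, and the kernel of $\wB\to\B_{\bq^t}$ is $I=\wB\,\overline\cZ$.
\item For $z\in\cZ$ of degree $-\mu$ and $y\in\wB$ of degree $-\nu$,
\begin{equation}\label{eq:qcentral}
zy=\bq(\nu,\mu)\,yz .
\end{equation}
\end{itemize}

The \emph{Lusztig algebra} $\cL=\cL_\bq$ is the graded dual of $\wB$. It is a Hopf algebra in $\cC$ that contains $\B^+=I^\perp$. Its primitive elements are spanned by the $E_i$, because the $F_i$ generate $\wB$. The Hilbert series satisfy
\begin{equation}\label{eq:hilbert}
\mathcal H_{\cL}=\mathcal H_{\B^+}\prod_{\beta\in\fO_+}(1-t^{\wb})^{-1}.
\end{equation}

The duality extends to a skew-Hopf pairing $\eta$ of $\cL\#\C Q$ with the Hopf algebra generated by $\wB$ and the $L_\alpha$. Here $\eta(E_i,F_j)=-\delta_{ij}$ and, for $x\in\cL$ and $y,y'\in\wB$,
\[
\eta(xK_\alpha,yL_\beta)=\eta(x,y)\bq(\alpha,\beta),\qquad \eta(x,yy')=\eta(x^{(1)},y)\,\eta(x^{(2)},y').
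\]
The associated Drinfeld double is $\cL\ot\C[Q\times Q]\ot\wB$, with cross relations
\begin{equation}\label{eq:cross}
\eta(x_{(1)},y_{(1)})\,y_{(2)}x_{(2)}=x_{(1)}y_{(1)}\,\eta(x_{(2)},y_{(2)}).
\end{equation}

\section{Twisted derivations}\label{sec:derivations}

The following is a graded version of the notion introduced in \cite{Da}.

\begin{definition}
A \emph{twisted derivation} of $\rf$ of degree $\mu\in\Lambda$ is a pair $(d,\phi)$, where $d:\rf\to\ro$ is a linear map of degree $\mu$ and $\phi\in(\ro\ot\ro)_\mu$, such that
\begin{gather*}
d(ab)=d(a)b+\bq(\mu,|a|)\,a\,d(b),\\
\uD(d(a))=d^{(2)}\uD(a)+[\phi,\uD(a)],\qquad (\delta\ot\id)\phi=(\id\ot\delta)\phi .
\end{gather*}
Here $d^{(2)}(a\ot b)=d(a)\ot b+\bq(\mu,|a|)\,a\ot d(b)$. These pairs form a vector space $\fD_\mu$, and we put $\fD=\bigoplus_{\mu\in\Lambda}\fD_\mu$.
\end{definition}

\subsection{Extensions}\label{subsec:extensions}

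Let $R\supset\rf$ be a bialgebra in $\cC$. We call $x\in\overline R_\mu$, with $\mu\in\Lambda$, \emph{almost primitive} if $[x,\rf]\subset\rf$ and $\delta(x)\in\rf\ot\rf$. Let $\cP(R)$ be the span of these elements. It contains $\ro_\Lambda=\bigoplus_{\mu\in\Lambda}\ro_\mu$. Since $\tq(\mu,\cdot)=1$, we have
\begin{equation}\label{eq:leibniz}
[x\ot1+1\ot x,\,a\ot b]=[x,a]\ot b+\bq(\mu,|a|)\,a\ot[x,b]
\end{equation}
in $R\uot R$. It follows that $\tau(x)=([x,-],\delta(x))$ is a twisted derivation. It also follows that $\cP(R)$ is a colour Lie algebra with ideal $\ro_\Lambda$, and that $\tau$ carries its bracket to
\begin{equation}\label{eq:bracket}
[(d,\phi),(d',\phi')]=\bigl(dd'-\epsilon\, d'd,\ \ d^{(2)}\phi'-\epsilon\, d'^{(2)}\phi+[\phi,\phi']\bigr),
\end{equation}
where $\epsilon=\bq(\mu,\mu')$ and $\mu,\mu'$ are the two degrees.

Conversely, given twisted derivations $(d_s,\phi_s)$, adjoin to $\rf$ free variables $x_s$ subject only to $[x_s,a]=d_s(a)$. The resulting Ore extension $\rf\langle x_s\rangle$ is free over $\rf$ on the words in the $x_s$. By \eqref{eq:leibniz}, it is a bialgebra with $\delta(x_s)=\phi_s$. Adjoining all twisted derivations, we see that \eqref{eq:bracket} makes $\fD$ a colour Lie algebra, and that the \emph{inner} twisted derivations $\tau(\ro_\Lambda)$ form an ideal. Our object of study is the quotient
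\[
\fG=\fG^\bq=\fD/\tau(\ro_\Lambda).
\]

We denote by $\af(R)$ the image of $\cP(R)$ in $\fG$. We say that $R$ is \emph{strict} if $\tau$ is injective on $\cP(R)$. This means that no non-zero primitive element $x$ with $|x|\in\Lambda$ satisfies $[x,\rf]=0$. By Lemmas \ref{lem:lattice}(c) and \ref{lem:cohomology}(a), $\rf$ is strict.

Let $\af\subset\fG$ be a graded subalgebra and $\widetilde\af\subset\fD$ its preimage. We define $\Rb(\af)$ as the algebra generated by $\rf$ and $U(\widetilde\af)$ with the relations
\begin{equation}\label{eq:defR}
[p,a]=d(a)\quad\bigl(p=(d,\phi)\in\widetilde\af,\ a\in\rf\bigr),\qquad \tau(a)=a\quad(a\in\ro_\Lambda).
\end{equation}

\begin{proposition}\label{prop:extension}
\begin{enumerate}
\item $\Rb(\af)$ is a pointed Hopf algebra in $\cC$ containing $\rf$, with $\delta(p)=\phi$ and with coradical $\rf^0$. If homogeneous elements $p_s\in\widetilde\af$ lift an ordered basis of $\af$, then the ordered monomials $p^m$ form a basis of $\Rb(\af)$ as a left $\rf$-module.
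\item There is a surjective Hopf algebra map $\Fr:\Rb(\af)\to U(\af)$ with kernel $\ro\,\Rb(\af)=\Rb(\af)\,\ro$ and with algebra of coinvariants $\rf$.
\item $\cP(\Rb(\af))=\widetilde\af$, so $\Rb(\af)$ is strict.
\item If $R$ is strict and $\af\subset\af(R)$, then the identity of $\rf$ extends to a unique bialgebra map $\Rb(\af)\to R$ in $\cC$. This map is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The first relations in \eqref{eq:defR} define the smash product $S=\rf\# U(\widetilde\af)$. It is a bialgebra by \eqref{eq:leibniz} and \eqref{eq:bracket}. For $a\in\ro_\Lambda$, the element $c(a)=\tau(a)-a$ of $S$ is primitive, and
\[
[c(a),\rf]=0,\qquad [p,c(a)]=c(d(a)),\qquad [c(a),c(b)]=c([a,b]).
\]
So the $c(a)$ form a colour Lie algebra $\mathfrak c$, the left ideal $S\mathfrak c$ is a bi-ideal, and $\Rb(\af)=S/S\mathfrak c$.

Choose an ordered homogeneous basis $(a_k)$ of $\ro_\Lambda$. As $\rf$ is strict, the $p_s$ and the $\tau(a_k)$ form a basis of $\widetilde\af$. In the PBW filtration of $S$, the element $c(a_k)$ has leading term $\tau(a_k)$. Hence the products $p^mc^n$ of ordered monomials in the $p_s$ and in the $c(a_k)$ form a left $\rf$-basis of $S$. Those with $n\ne0$ span $S\mathfrak c$. This gives the asserted basis.

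The PBW filtration is a coalgebra filtration starting with $\rf$, so the coradical of $\Rb(\af)$ is $\rf^0$. Therefore an antipode exists \cite[Lemma 5.2.10]{Mo}.

(b) Let $\Fr$ be the counit on $\rf$ and the projection $p\mapsto\bar p$ on $\widetilde\af$. It respects \eqref{eq:defR} and the coproducts, and its kernel is read off from (a). The algebra map $(\id\ot\Fr)\uD$ sends $a$ to $a\ot1$ and $p$ to $p\ot1+1\ot\bar p$. So the bijection $\rf\ot U(\af)\to\Rb(\af)$, $a\ot\bar p^{\,m}\mapsto ap^m$, is $U(\af)$-colinear, and the coinvariants are $\rf$.

(c) If $x$ is almost primitive, then $\Fr(x)$ is primitive, say $\Fr(x)=\bar p$. Then $x-p$ is coinvariant, so it lies in $\ro_\Lambda$.

(d) Such a map $f$ must equal $\tau^{-1}$ on $\widetilde\af$, and this assignment respects the relations and the coproduct. By \cite[Theorems 5.3.1 and 5.4.1]{Mo}, it suffices to show that $\ker f$ contains no $y\ne0$ with $\uD(y)=y\ot1+g\ot y$ and $g$ group-like. For such a $y$ we have $\Fr(y)=\bar p$ for some $p$, and $y-gp$ is coinvariant, so it lies in $\rf$. From $f(y)=0$ we get $f(p)\in\rf$, so $p=\tau f(p)$ is inner. Then $y\in\rf$, and $y=0$.
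\end{proof}

\subsection{An upper bound}

Let $\tf=\Hom(Q,\C)$. Each $h\in\tf$ gives a twisted derivation $(d_h,0)$ of degree $0$, with $d_h(a)=h(|a|)a$, which we also denote by $h$. By \eqref{eq:bracket}, $[h,p]=h(\mu)p$ for $p\in\fD_\mu$.

\begin{lemma}\label{lem:H2}
The twisted derivations of the form $(d,0)$ are the elements of $\tf$. Consequently $\fG_0=\tf$, and $\fG_\mu$ embeds in $H^2(\rf)_\mu$ for $\mu\ne0$.
\end{lemma}

\begin{proof}
Let $(d,0)$ have degree $\mu$. We apply Lemmas \ref{lem:cohomology}(a) and \ref{lem:lattice}(c). The element $Z_\alpha^{-1}d(Z_\alpha)$ is primitive of degree $\mu$, so it vanishes. Next, $d(E_j)$ is primitive, and $\uD(dY_j)=dY_j\ot1+Z_j\ot dY_j$. If either is non-zero, then $\mu=\pm(\alpha_k-\alpha_j)$ for some $k$, which forces $\mu=0$. In that case $d(E_j)=a_jE_j$ and $d(Y_j)=b_jY_j$, and \eqref{eq:r} gives $a_j+b_j=0$. So $d=d_h$ with $h(\alpha_j)=a_j$.

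The kernel of the map $\fG\to H^2(\rf)$, $(d,\phi)\mapsto[\phi]$, consists of the classes of the pairs $(d,0)$. A non-zero such pair is not inner, because $\ro_\Lambda$ contains no non-zero primitive element. Finally, $H^2(\rf)_0=0$.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $\bp=\rho_i(\bq)$. There is an isomorphism $\overline T_i:\fG^\bp\to\fG^\bq$ that preserves brackets, maps $\fG^\bp_\mu$ onto $\fG^\bq_{s_i\mu}$, and sends $h\in\tf$ to $h\circ s_i$. For every graded subalgebra $\af\subset\fG^\bp$, the map $T_i$ extends to an algebra isomorphism
\[
T_i:\Rb(\af)\#\C Q\longrightarrow\Rb(\overline T_i\af)\#\C Q
\]
such that $(T_i\ot T_i)\Delta(x)=J_i\,\Delta(T_ix)\,J_i^{-1}$ for all $x$.
\end{proposition}

\begin{proof}
Let $R\supset\rf_\bp$ be a bialgebra in $\cC_\bp$. Regrade it by $s_i$, and identify $\rf_\bp$ with $\rf_\bq$ as an algebra through $T_i$. By Proposition \ref{prop:twist}, the coproduct $J^{-1}\uD(\cdot)J$ makes it a bialgebra $R'\supset\rf_\bq$ in $\cC_\bq$. This operation is reversible.

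If $x\in\cP(R)$ and $\tau(x)=(d,\phi)$, then by \eqref{eq:leibniz} $x$ is almost primitive in $R'$, with twisted derivation
\[
\bigl(d,\ J^{-1}d^{(2)}(J)+J^{-1}\phi J\bigr).
\]
Taking $R=\Rb(\fG^\bp)$, we see that this formula defines a map $\fD^\bp\to\fD^\bq$ that preserves brackets and inner elements. The reverse operation gives its inverse. The action on $\tf$ is as stated because $J$ has degree $0$.

For $R=\Rb(\af)$, the bialgebra $R'$ is strict, it is generated by $\rf_\bq$ and $\cP(R')$, and $\af(R')=\overline T_i\af$. So $R'\simeq\Rb(\overline T_i\af)$ by Proposition \ref{prop:extension}(d).
\end{proof}

\begin{proposition}\label{prop:upper}
If $\mu\ne0$ and $\fG_\mu\neq0$, then $\mu\in\wO$ and $\dim\fG_\mu=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:transport} and Lemmas \ref{lem:H2} and \ref{lem:cohomology}(b), every image of $\mu$ under the Weyl groupoid lies in $Q_+\cup-Q_+$. A longest element changes the sign of $\mu$. So some image $\mu'$ changes sign under a simple reflection $s_i$, and this forces $\mu'\in\Z\alpha_i$.

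After replacing $\bq$ by a Weyl equivalent matrix, we may thus assume that $\mu=n\alpha_i$ with $n>0$. Lemma \ref{lem:cohomology}(c) gives $n=N_i$ and $\dim\fG_\mu=1$. Since $\mu\in\Lambda$, we have $\tq(\alpha_i,\nu)^{N_i}=1$ for all $\nu$. Hence $\alpha_i$ is a Cartan root.
\end{proof}

\subsection{Mixed quantum groups}\label{subsec:mixed}

We now show that the bound is attained. For $\beta\in\fO_+$, let $x_\beta\in\cL$ be the element dual to $z_\beta$ with respect to the PBW basis of $\wB$. It has degree $\wb$ and does not lie in $\B^+$.

\begin{proposition}\label{prop:mixed}
There is a strict Hopf algebra $\Mb^+=\cL\ot\rf^0\ot\B^-$ in $\cC$ that contains $\cL$ and $\rf$ as Hopf subalgebras. Each $x_\beta$ is almost primitive in $\Mb^+$.
\end{proposition}

\begin{proof}
Let $\Db$ be the quotient of the double of Subsection \ref{subsec:L} by the central elements $Z_\mu-1$, $\mu\in\Lambda$. We claim that the left ideal $\Db I=\Db\overline\cZ$ is two-sided.

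We prove that $z\Db\subset\Db I$ for $z\in\overline\cZ$ of degree $-\mu$, by induction on the height of $\mu$. As $\Db I$ is stable under right multiplication by $\wB$ and by group-like elements, it is enough to consider $zx$ with $x\in\cL_{\mu+\nu}$. Since $\cZ$ is a Hopf subalgebra,
\[
\Delta(z)=z\ot L_\mu+1\ot z+\sum z'\ot z''L_{-|z'|},
\]
where $z',z''\in\overline\cZ$ have smaller height. Put $x'=\eta(x^{(1)},z)x^{(2)}$ and $x''=x^{(1)}\eta(x^{(2)},z)$, both of degree $\nu$. By \eqref{eq:cross} and the inductive hypothesis,
\[
L_\mu x'+zx\equiv x''K_\mu \pmod{\Db I}.
\]
For $y\in\wB$ we have $\eta(x',y)=\eta(x,zy)$ and $\eta(x'',y)=\eta(x,yz)$. So $x'=\bq(\nu,\mu)x''$ by \eqref{eq:qcentral}, and $L_\mu x'=x''L_\mu=x''K_\mu$. Hence $zx\in\Db I$, and the claim follows.

Thus $\Db/\Db I$ is a Hopf algebra. By the triangular decomposition of $\Db$, it contains $\cL$ and $\hu$. The map $\pi$ extends to it by the counit on $\cL$, since for $x\in\cL_\nu$ and $y\in\wB$ both sides of \eqref{eq:cross} are sent to $\eta(x,y)\pi(K_\nu)$. So $\Db/\Db I=\Mb^+\#\C Q$ with $\Mb^+$ as stated. As a coalgebra $\Mb^+=\cL\uot\rf^{\leqslant}$. Its primitive elements are therefore spanned by the $E_i$, and it is strict.

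Let $I'$ be the span of the products $z_\gamma y$, where $\gamma\in\fO_+$ and $y\in\wB$ has non-zero degree. By \eqref{eq:qcentral}, $I'$ is spanned by PBW monomials and $I=I'\oplus\bigoplus_\gamma\C z_\gamma$. Again by \eqref{eq:qcentral}, an element $x\in\overline\cL$ satisfies $\delta(x)\in\B^+\ot\B^+$ if and only if it vanishes on $I'$. In particular $\delta(x_\beta)\in\B^+\ot\B^+$.

By \eqref{eq:leibniz}, $\delta[x_\beta,E_j]=[\delta x_\beta,\uD E_j]\in\B^+\ot\B^+$, so $[x_\beta,E_j]$ vanishes on $I'$. It also vanishes on every $z_\gamma$, because its degree is not in $\Lambda$. Hence $[x_\beta,E_j]\in I^\perp=\B^+$. Next, \eqref{eq:cross} with $y=F_j$ expresses $x_\beta F_j-F_jx_\beta$ through the tensor factors of $\delta(x_\beta)$. So $[x_\beta,Y_j]=(x_\beta F_j-F_jx_\beta)L_j^{-1}$ lies in $\hu\cap\Mb^+=\rf$. Finally, $[x_\beta,Z_\alpha]=0$. Therefore $[x_\beta,\rf]\subset\rf$.
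\end{proof}

For the negative half, apply the proposition to $\bq'$, bosonize, reverse the grading, and identify $\hu_{\bq'}$ with $\hu_\bq$ by \eqref{eq:omega}. The result is the bosonization of a Hopf algebra $\Mb^-\supset\rf$ in $\cC_\bq$. For $\mu\in\Lambda$ we have $\omega(K_{-\mu})=K_\mu$ and $\bq'(-\mu,-\nu)=\bq(\mu,\nu)$. So this passage preserves almost primitive elements and strictness.

We denote by $\cL^-\supset\B^-$ the copy of $\cL_{\bq'}$ in $\Mb^-$, and by $y_\beta\in\cL^-$ the counterpart of $x_\beta$, of degree $-\wb$. We also write $\cL^+=\cL$. As $\Mb^\pm$ are strict and $x_\beta,y_\beta\notin\rf$, the twisted derivations $\tau(x_\beta)$ and $\tau(y_\beta)$ are not inner. By Proposition \ref{prop:upper}, their classes span $\fG_{\wb}$ and $\fG_{-\wb}$.

\subsection{The Lie algebra}

One bracket remains to be computed.

\begin{lemma}\label{lem:sl2}
For every $\beta\in\fO$ we have $[\fG_{\wb},\fG_{-\wb}]=\C\beta^\vee\subset\tf$.
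\end{lemma}

\begin{proof}
By Proposition \ref{prop:transport} we may assume that $\beta=\alpha_i$. Write $q,N,E,Y,Z,x,y$ for $\bq_{ii},N_i,E_i,Y_i,Z_i,x_\beta,y_\beta$. Let $h\in\tf$ be the class of $[\tau(x),\tau(y)]$. We first prove that $h(\alpha_i)\ne0$.

\emph{Reduction to rank one.} Let $x_k\in\cL_{k\alpha_i}$ be dual to $F_i^k$, and define $y_k\in\cL^-$ likewise. We may take $x=x_N$ and $y=y_N$. For $k<N$, the elements $x_k$ and $y_k$ are non-zero multiples of $E^k$ and $Y^k$. From duality, \eqref{eq:cross} and \eqref{eq:omega} we get
\begin{gather}
\uD(x_n)=\sum_kx_k\ot x_{n-k},\qquad \uD(y_n)=\sum_ky_kZ^{n-k}\ot y_{n-k},\label{eq:rank1a}\\
[x,Y]=x_{N-1}(q-Z),\qquad [y,E]\in\C\,y_{N-1}(q^{-1}-Z).\label{eq:rank1b}
\end{gather}
Also $[x,E]=[y,Y]=0$, because $\B^\pm$ vanishes in degree $\pm(N+1)\alpha_i$.

The root $N\alpha_i$ belongs to a basis of $\Lambda$, so $Z$ has order $N$. Hence $E,Y,Z$ generate a copy $\rf_i$ of the algebra $\rf$ attached to the $1\times1$ matrix $(q)$. By the formulas above, $\tau(x)$ and $\tau(y)$ restrict to $\rf_i$, and we can form the bialgebra $S=\rf_i\langle x,y\rangle$. Since $H^2(\rf_i)_0=0$, there is $a\in\overline{\rf_i}$ of degree $0$ such that $H=[x,y]-a$ is primitive in $S$. By Lemma \ref{lem:H2}, $[\tau(x),\tau(y)]-\tau(a)=(d_h,0)$ in $\fD$. So $[H,E]=h(\alpha_i)E$.

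Since $a\in\sum_kY^k\C[Z]E^k$ and $\varepsilon(a)=0$, in any $S$-module we have
\begin{equation}\label{eq:test}
Ew=0\ \text{ and }\ Zw=w\quad\Longrightarrow\quad Hw=(xy-yx)w .
\end{equation}

\emph{Two test vectors.} Let $V$ have basis $v_+,v_-$, of degrees $0,-\alpha_i$, and set
\[
Zv_\pm=q^{\pm1}v_\pm,\qquad Yv_+=v_-,\qquad Ev_-=(q-1)v_+,\qquad Ev_+=Yv_-=0 .
\]
This is an $\rf_i$-module. The right sides in \eqref{eq:rank1b} act on it by zero: for $N>2$ because $E^2=Y^2=0$ on $V$, and for $N=2$ because $Z=-1$ on $V$. So $V$ is a graded $S$-module with $x=y=0$. Write $Hv_\pm=\lambda_\pm v_\pm$. Then $h(\alpha_i)=\lambda_+-\lambda_-$.

The component of degree $-\alpha_i$ of $V\ot V$ has dimension two, and $E$ maps it to a line. So it contains $w\ne0$ with $Ew=0$. We have $Zw=w$, and $xw=yw=0$ by degree. By \eqref{eq:test}, $\lambda_++\lambda_-=0$.

Now take $w=v_+^{\ot N}\in V^{\ot N}$, so that $Zw=w$ and $Ew=xw=0$. Iterate \eqref{eq:rank1a}, and recall that $x_k$ and $y_k$ kill $V$ for $2\le k\le N$. Only the terms with all indices equal to $1$ survive. Thus $yw\in\C^\times v_-^{\ot N}$ and $xyw\in\C^\times w$. By \eqref{eq:test}, $N\lambda_+\ne0$. Therefore $h(\alpha_i)=2\lambda_+\ne0$.

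\emph{The coroot.} The matrix $\bp=\rho_i(\bq)$ is twist-equivalent to $\bq$. Twisting gives a degree-preserving bijection $\fG^\bq\to\fG^\bp$ that fixes $\tf$ and rescales brackets. So $[\fG^\bp_{\wb},\fG^\bp_{-\wb}]=\C h$ as well. Applying $\overline T_i$, we find that $h\circ s_i=h-h(\alpha_i)\alpha_i^\vee$ lies in $\C h$. Hence $\C h=\C\alpha_i^\vee$.
\end{proof}

Let $\h_\bq\subset\tf$ be the span of the $\beta^\vee$, $\beta\in\fO$. We arrive at the main result of this section.

\begin{theorem}\label{thm:lie}
We have $\fG=\tf\oplus\bigoplus_{\mu\in\wO}\fG_\mu$, with one-dimensional summands $\fG_\mu$. The derived algebra
\[
[\fG,\fG]=\h_\bq\oplus\bigoplus_{\mu\in\wO}\fG_\mu
\]
is isomorphic to $\g_\bq^\sigma$ as a graded colour Lie algebra. The subspace $\Lambda^\perp\subset\tf$ is a central complement to it.
\end{theorem}

\begin{proof}
The two decompositions follow from Lemma \ref{lem:H2}, Proposition \ref{prop:upper}, Subsection \ref{subsec:mixed} and Lemma \ref{lem:sl2}. Twisting by $\sigma^{-1}$, we regard $\fG$ as an ordinary finite-dimensional Lie algebra.

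Its radical is stable under $\tf$, hence graded. By Lemma \ref{lem:sl2}, $\fG_\mu$ and $\fG_{-\mu}$ generate a copy of $\mathfrak{sl}_2$ for each $\mu\in\wO$. So the radical contains no $\fG_\mu$. It therefore lies in $\tf$ and, being an ideal, it equals the centre $\Lambda^\perp$. Thus $\fG$ is reductive, and $[\fG,\fG]$ is semisimple with Cartan subalgebra $\h_\bq$ and root system $\wO$.
\end{proof}

\section{Quantum groups of divided powers}\label{sec:divided}

From now on we identify $\g_\bq^\sigma$ with $[\fG,\fG]$ and write $\g_\bq^\sigma=\n^+\oplus\h_\bq\oplus\n^-$.

\begin{definition}
The \emph{quantum group of divided powers} of $\bq$ is the Hopf algebra $\Rb_\bq=\Rb(\g_\bq^\sigma)$ in $\cC_\bq$. Its bosonization is $\widehat\Ub_\bq=\Rb_\bq\#\C Q$.
\end{definition}

\subsection{Structure}

The following contains parts (a)--(c) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:structure}
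\begin{enumerate}
\item $\Rb_\bq$ is pointed and contains $\Mb^+$ and $\Mb^-$. The elements of $\h_\bq$ are primitive, and multiplication gives an isomorphism
\[
\cL^+\ot\rf^0\ot U(\h_\bq)\ot\cL^-\overset{\sim}{\longrightarrow}\Rb_\bq .
\]
As an algebra, $\Rb_\bq$ is generated by $\rf$ and the $x_\beta,y_\beta$ with $\wb\in\varPi$.
\item There is an extension $\rf_\bq\hookrightarrow\Rb_\bq\overset{\Fr}{\twoheadrightarrow}U(\g^\sigma_\bq)$ of Hopf algebras in $\cC_\bq$.
\item Each $T_i$ extends to an algebra isomorphism $\widehat\Ub_{\rho_i(\bq)}\to\widehat\Ub_\bq$ that respects the coproducts up to the twist $J_i$. It induces $\overline T_i$ on the enveloping algebras.
\item Let $R\supset\rf$ be a strict bialgebra in $\cC$, generated by $\rf$ and $\cP(R)$, with $\cP(R)/\ro_\Lambda\simeq\g_\bq^\sigma$. Then the identity of $\rf$ extends to a unique isomorphism $\Rb_\bq\to R$.
\end{enumerate}
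\end{theorem}

\begin{proof}
By Proposition \ref{prop:extension}(d), $\Rb(\n^\pm)$ embeds both in $\Rb_\bq$ and in $\Mb^\pm$. So the ordered monomials $x^m$ in the $x_\beta$ are left $\B^+$-linearly independent in $\cL^+$. By \eqref{eq:hilbert}, $\cL^+=\bigoplus_m\B^+x^m$. Similarly $\cL^-=\bigoplus_n\B^-y^n$. Hence $\Rb(\n^\pm)=\Mb^\pm$.

Order a basis of $\g_\bq^\sigma$ by listing $\n^+$, then $\h_\bq$, then $\n^-$, and lift $h\in\h_\bq$ to the primitive element $(d_h,0)$. Proposition \ref{prop:extension}(a) gives
\[
\Rb_\bq=\bigoplus_n\Mb^+\ot U(\h_\bq)\,y^n=\bigoplus_n\cL^+\ot\rf^0\ot\B^-\ot U(\h_\bq)\,y^n .
\]
Since $hb=b\,(h+h(|b|))$ for $b\in\B^-$, the factors $\B^-$ and $U(\h_\bq)$ may be interchanged. This proves the triangular decomposition. The claim on generators holds because the $\fG_{\pm\wb}$, $\wb\in\varPi$, generate $\g^\sigma_\bq$.

Part (b) is Proposition \ref{prop:extension}(b). Part (c) follows from Proposition \ref{prop:transport}, as $\overline T_i$ preserves derived algebras. In (d), $\af(R)\simeq\g_\bq^\sigma$ is perfect, so it equals $[\fG,\fG]$ by dimension, and Proposition \ref{prop:extension}(d) applies.
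\end{proof}

In particular, the PBW bases of divided powers of $\cL^\pm$ \cite[Lemma 4.6]{AAR1} give a PBW basis of $\Rb_\bq$.

\begin{remark}
It is observed in \cite[\S1.4]{AAR3} that the distinguished pre-Nichols algebra lacks an intrinsic definition. The coalgebra $\Rb(\n^+)=\cL\uot\rf^{\leqslant}$ is defined through twisted derivations alone. Since $\rf^{\leqslant}$ has no non-zero primitive element, $\cL$ is its largest connected subcoalgebra containing $1$. This characterizes $\cL$, and hence $\wB$, without generators and relations.
\end{remark}

\subsection{The centrality condition}

Assume \eqref{eq:central}. Then $K_\mu$ is central in $\widehat\Ub_\bq$ for $\mu\in\Lambda$, and we set
\[
\Ub_\bq=\widehat\Ub_\bq/(K_\mu-1:\mu\in\Lambda)=\Rb_\bq\#\C A,\qquad \uf_\bq=\rf_\bq\#\C A .
\]
Both are pointed Hopf algebras with group $A\times A$.

\begin{theorem}\label{thm:ordinary}
If \eqref{eq:central} holds, then there is an extension of Hopf algebras $\uf_\bq\hookrightarrow\Ub_\bq\twoheadrightarrow U(\g_\bq)$, and each $T_i$ induces an algebra isomorphism $\Ub_{\rho_i(\bq)}\to\Ub_\bq$.
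\end{theorem}

\begin{proof}
Here $\sigma=1$, and the $K_\alpha$ commute with all elements of degree in $\Lambda$. So $\Fr$ extends to a Hopf algebra map with $K_\alpha\mapsto1$. We have $\Ub_\bq=\bigoplus_m\uf_\bq\,p^m$, and the proof of Proposition \ref{prop:extension}(b) applies with $\uf_\bq$ in place of $\rf$. The last claim holds because $T_i(K_\mu)=K_{s_i\mu}$.
\end{proof}

\begin{remark}\label{rem:necessary}
A Hopf algebra map from $\widehat\Ub_\bq$ to an ordinary enveloping algebra sends every $K_\alpha$ to $1$. If it kills no $x_\beta$, then $K_\alpha x_\beta K_\alpha^{-1}=\bq(\alpha,\wb)x_\beta$ forces \eqref{eq:central}. So this condition is necessary for the ordinary form of the Frobenius map.
\end{remark}

However, the condition excludes no Dynkin diagram.

\begin{proposition}\label{prop:twistcentral}
Every $\bq$ with $\dim\B_\bq<\infty$ is twist-equivalent to a matrix satisfying \eqref{eq:central}.
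\end{proposition}

\begin{proof}
The quadratic form descends to $A$, and we need a bicharacter $\bp$ of $A$ with $\bp(a,a)=\bq_a$. We may assume that the diagram is connected, and replace it by any Weyl equivalent one.

For $a\in A$ with $na=0$, put $f_n(a)=\bq_a^{\,n}$. This is a character of the $n$-torsion subgroup. We have $f_n(a)^2=\tq(a,na)=1$ and $f_n(a)^n=\bq_{na}=1$, so $f_n=1$ for odd $n$. It suffices to prove that $f_{2^k}=1$ for all $k\geq1$. Indeed, write $A=\bigoplus_r\Z a_r$, where each $a_r$ has infinite or prime power order. Then we can define $\bp(a_r,a_s)$ to be $\tq(a_r,a_s)$, $\bq_{a_r}$ or $1$, according as $r<s$, $r=s$ or $r>s$.

The labels of the diagram are roots of unity. Let $2^e$ be the largest power of $2$ that divides the order of one of them. Then $f_{2^k}=1$ for $k\geq e$, so we may assume that $e\geq2$. Let
\[
S=\{\beta\in\fO_+:\wb\in\varPi,\ 2^e\nmid N_\beta\}.
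\]
We claim that it is enough for $S$ to be linearly independent in $Q/2Q$. Let $k<e$, and let $a\in Q$ satisfy $2^ka\in\Lambda$. Expanding in $\varPi$, we write $2^ka=\lambda+2^{k+1}b$ with $\lambda\in\sum_{\beta\in S}\Z\wb$, $b\in Q$ and $2^{k+1}b\in\Lambda$. Then $f_{2^k}(2b)=f_{2^{k+1}}(b)^2=1$. By independence modulo $2$, we have $a-2b=\sum_{\beta\in S}m_\beta\beta$ with integers $m_\beta$ such that $N_\beta\mid 2^km_\beta$. So $f_{2^k}(m_\beta\beta)=1$ for each $\beta\in S$, and $f_{2^k}(a)=1$. This proves the claim.

Roots are primitive vectors of $Q$. So $S$ is independent if $|S|\le1$, or if it consists of simple roots. We go through the diagrams with $e\geq2$ in \cite{H2}, using the Cartan roots listed in \cite{AA} and the tables in \cite{AAR2,AAR3}.
\begin{itemize}[leftmargin=*]
\item In Cartan type, $\varPi$ consists of multiples of simple roots.
\item In type $\mathbf D(2,1;\alpha)$ there are three positive Cartan roots, and the product of their labels is $1$. Two of these labels generate the group of all labels, so $|S|\le1$.
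\item In the other super types, and in types $\mathfrak{wk}(4)$ and $\mathfrak{br}(2)$, the diagram depends on a parameter $\xi$, whose order is divisible by $2^e$. For a suitable diagram, $\varPi$ consists of multiples of simple roots and of at most one other root $\gamma$; see the proof of \cite[Lemma 4.14]{AV}. Up to a sixth root of unity, $\bq_\gamma$ is $\xi^{\pm1}$ or $\xi^{-3}$. So $\gamma\notin S$.
\item In types $\mathfrak{ufo}(1)$, $\mathfrak{ufo}(2)$ and $\mathfrak{ufo}(6)$ we have $e=2$, and $N_\beta=4$ for every Cartan root. So $S$ is empty.
\item In types $\mathfrak{ufo}(7)$ and $\mathfrak{ufo}(8)$ we have $|\varPi|\le1$.
\item Standard $G_2$, $\mathfrak{ufo}(9)$ and $\mathfrak{ufo}(10)$ have rank two. Each has a diagram with a vertex whose label, of order $8$, $24$ or $20$, generates the group of all labels. This vertex gives a Cartan root outside $S$, so $|S|\leq1$.\qedhere
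\end{itemize}
\end{proof}

\subsection{Comparison with the specialized algebras}

The next result completes the proof of Theorem \ref{thm:main}. It also determines the group-like elements of the algebra of \cite{AV} without the restrictions on the order of $\xi$ made in \cite[Lemma 4.14]{AV}.

\begin{proposition}
Assume that $\bq=\mathbf q(\xi)$ lies in a one-parameter family and satisfies \eqref{eq:central}. Let $H$ be the complex Hopf algebra constructed in \cite[\S4]{AV}. Then its small quantum group is $\uf_\bq$, and the identity of $\uf_\bq$ extends to a Hopf algebra isomorphism $\Ub_\bq\simeq H$.
\end{proposition}

\begin{proof}
By \cite[Lemma 4.2, Proposition 4.4]{AV}, the small quantum group of $H$ is the quotient of $\uf_\bq$ by a subgroup of $A\times A$. By \cite[Corollary 3.11, Theorem 3.16]{AV}, the zero part of $H$ is obtained by specializing at $\xi$, and setting $K_\mu=1$ for $\mu\in\Lambda$, in the algebra generated by $Q\times Q$ and the brackets
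\[
\frac{1}{(t)^!_{\mathbf q_\beta}}\prod_{0\le j<t}(\mathbf q_\beta^{\,j}K_\beta-L_\beta),\qquad\beta\in\fO_+,\ t\geq0 .
\]
Here $\mathbf q_\beta$ is a non-constant Laurent monomial, so the denominator vanishes at $\xi$ to order exactly $\lfloor t/N_\beta\rfloor$. Let $\chi$ be a character of $A\times A$. As $\chi(Z_\beta)$ is a power of $\bq_\beta$, the value of $\chi$ on the numerator vanishes at $\xi$ to at least that order. So $\chi$ maps the brackets to functions regular at $\xi$, and it specializes to a character of the zero part of $H$. Hence $A\times A$ embeds in $H$, and so does $\uf_\bq$.

The map $\pi$ is also defined on the generic double, where it kills all divided powers and brackets of positive order. It thus specializes to $H\to\C A$, and $H=R\#\C A$ for a Hopf algebra $R\supset\rf$ in $\cC$. The elements $E_\beta^{(N_\beta)}$, $F_\beta^{(N_\beta)}$ and the brackets with $t=N_\beta$ lie in $R$. They are almost primitive \cite[Lemmas 4.5, 4.7, Proposition 4.8]{AV}, they generate $H$ over $\uf_\bq$ \cite[Lemmas 4.2, 4.3]{AV}, and their Frobenius images span $\g_\bq$ \cite[Proposition 4.9]{AV}. An almost primitive element with Frobenius image $0$ is coinvariant, so it lies in $\rf$ \cite[Theorem 4.10]{AV}. Therefore $\cP(R)/\ro_\Lambda\simeq\g_\bq$.

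Suppose that $R$ is not strict. Then the kernel of $\g_\bq\to\fG$ is a non-zero ideal, so it contains a positive root vector. Hence $\delta(E_\beta^{(N_\beta)})=\delta(a)$ for some $\beta\in\fO_+$ and $a\in\ro_{\wb}$. The left side lies in $\B^+\ot\B^+$, so applying $p_+\ot p_+$ we may assume that $a\in\B^+$. Then $E_\beta^{(N_\beta)}-a$ is a non-zero primitive element of degree $\wb$ in the positive part of $H$. This is impossible, since that part is the graded dual of an algebra generated by the $F_i$. So $R$ is strict, and Theorem \ref{thm:structure}(d) applies.
\end{proof}

\subsection{An example}

Let $\zeta$ be a primitive fifth root of unity and
\[
\bq=\begin{pmatrix}\zeta&\zeta\\ \zeta&-1\end{pmatrix}.
\]
This braiding is of type $\mathfrak{brj}(2;5)$ and lies in no one-parameter family. It has eight positive roots. Four have label $-1$ and are not Cartan. The other four are $\alpha_1$, $2\alpha_1+\alpha_2$, $3\alpha_1+2\alpha_2$ and $\alpha_1+\alpha_2$, with $N_\beta=5,10,5,10$. Setting $\mu=5\alpha_1$ and $\mu'=10(\alpha_1+\alpha_2)$, we find
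\[
\wO_+=\{\mu,\ \mu',\ \mu+\mu',\ 2\mu+\mu'\},\qquad \Lambda=5\Z\alpha_1\oplus10\Z\alpha_2 .
\]
So $\g_\bq$ has type $B_2$, and \eqref{eq:central} holds. Here $\dim\B_\bq=40000$ and $|A|=50$. Theorem \ref{thm:ordinary} gives an extension of Hopf algebras
\[
\uf_\bq\hookrightarrow\Ub_\bq\twoheadrightarrow U(\mathfrak{so}_5),\qquad\dim\uf_\bq=4\cdot10^{12},
\]
in which $\Ub_\bq$ is generated by $\uf_\bq$ and four divided powers, of degrees $\pm\mu$ and $\pm\mu'$.

\end{document}
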